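\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rB}{\mathrm B}
\newcommand{\osc}{\operatorname*{osc}}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\title[Nonsymmetric kernels: a proof by cones]{Regularity for fully nonlinear
integro-differential operators with nonsymmetric kernels:\\
a proof by cones in the subcritical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Harnack inequality, the H\"older estimate and the
interior $C^{1,\alpha}$ estimate of Kim and Lee for fully nonlinear
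integro-differential equations of order $\sigma\in(1,2)$ with nonsymmetric
kernels. The constants stay bounded as $\sigma\to2$. We touch the logarithm of
a supersolution by cones of fixed height, and one application of Vitali's lemma
then compares two upper level sets. No Alexandroff--Bakelman--Pucci estimate,
barrier or Calder\'on--Zygmund decomposition is needed.
\end{abstract}

\maketitle

\section{Introduction}

A L\'evy process whose jumps have density $K$, and which has no Brownian part,
leads to the operator
\[
\cL^t u(x)=\int_{\R^n}\bigl[u(x+y)-u(x)-(\nabla u(x)\cdot y)\chi_{B_t}(y)\bigr]
K(y)\,dy .
\]
Kim and Lee \cite{KL} studied the class $\fL_0$ of all such operators with
$t\ge1/2$ and
\[
(2-\sigma)\frac{\lambda}{|y|^{n+\sigma}}\le K(y)\le
(2-\sigma)\frac{\Lambda}{|y|^{n+\sigma}},\qquad 1<\sigma_0<\sigma<2 .
\]
The kernel need not be even. Control problems and games for these processes
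give nonlinear equations $\cJ u=0$, where $\cJ$ is built from members of
$\fL_0$ by taking suprema and infima. The increments of such a $\cJ$ lie between
the extremal operators $\cM^-_{\fL_0}=\inf_{\fL_0}\cL$ and
$\cM^+_{\fL_0}=\sup_{\fL_0}\cL$. Our aim is to reprove the regularity theorems
of \cite{KL} by a simpler method.

\subsection{History and results}

For a fixed order there are short proofs of Harnack and H\"older estimates
\cite{BL,Si,FR}, but their constants are not uniform as $\sigma\to2$. A uniform
estimate is harder, because in the limit it yields an estimate of
Krylov--Safonov type \cite{KS}. Caffarelli and Silvestre \cite{CS} obtained the
first one, for even kernels. Their proof of the weak Harnack inequality has
three parts: a nonlocal Alexandroff--Bakelman--Pucci (ABP) estimate, a barrier,
and a Calder\'on--Zygmund iteration. This scheme was carried over to
nonsymmetric kernels in \cite{KL,CD,Ch}.

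Schwab and Silvestre \cite{SS}, who treat parabolic equations and much more
general kernels, replaced the convex envelope by the correspondence between
contact points and vertices of test functions. That idea comes from
\cite{Ca,Sa,IS}. Their proof still has a measure estimate, a barrier and a
separate ink-spots lemma. For $\sigma$ near $2$, De Silva and Savin \cite{DS}
deduced the result of \cite{CS} from a general quasi-Harnack inequality. For
second order equations, Mooney \cite{Mo} avoided localization and covering by
comparing consecutive contact sets globally, and Sen \cite{Sen} extended this to
parabolic equations. These two proofs use envelopes, the area formula, and a
barrier to control the growth of the solution. The papers \cite{SS} and
\cite{Mo} are the closest to ours.

We prove the following for bounded viscosity solutions. All constants and
exponents depend only on $n,\lambda,\Lambda$ and $\sigma_0$.

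$\bullet$ If $\cM^-_{\fL_0}u\le C_0$ and $\cM^+_{\fL_0}u\ge-C_0$ in $B_1$, then
$\|u\|_{C^\alpha(B_{1/2})}\le C(\|u\|_{L^\infty(\R^n)}+C_0)$
(Theorem \ref{holder}).

$\bullet$ If these inequalities hold in $B_2$ and $u\ge0$ in $\R^n$, then
$\sup_{B_{1/2}}u\le C(\inf_{B_{1/2}}u+C_0)$ (Theorem \ref{harnack}).

$\bullet$ If $\cJ$ is translation invariant and elliptic with respect to
$\fL_0$, and $\cJ u=0$ in $B_1$, then
$\|u\|_{C^{1,\gamma}(B_{1/2})}\le C\|u\|_{L^\infty(\R^n)}$
(Theorem \ref{gradient}).

These contain the three regularity theorems of \cite{KL}. The last of them is
stated there under a continuity condition on the kernels, which we do not need.
Such conditions were removed, for even kernels, by Kriventsov \cite{Kr} and
Serra \cite{Se}. We claim novelty for the proof and not for the statements. The
ABP estimate and the comparison principle of \cite{KL} are neither used nor
reproved. Beyond basic real analysis, the only result we quote is Vitali's
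covering lemma.

\subsection{Key observations}

Let $u\ge1$ be a supersolution, put $v=\log u$, and fix a level $\ell$.

$\bullet$ Over each point $p$ with $v(p)>\ell$, place the cone $\ell-a|z-p|$
with the least slope $a$ for which it stays below $v$. The vertices then fill the
set $\{v>\ell\}$, while the contact points lie outside it.

$\bullet$ Writing the equation in terms of $v$ produces a positive quadratic
term. This term forces the contact to occur at a height between $\ell-A$ and
$\ell$, with $A$ universal. It does the work of the barrier.

$\bullet$ The same inequality shows that $v$ is close to the cone in some ball
around the contact point. A comparison of two cones shows that this ball
accounts only for a comparable volume of vertices. Up to a small change of
domain, this gives
\[
|\{v>\ell\}|\le C\,|\{\ell-A<v\le\ell\}| ,
\]
which is already the geometric decay of the level sets. It replaces both the ABP
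estimate and the Calder\'on--Zygmund step.

$\bullet$ Since $\sigma>1$, cones are integrable against the kernels at
infinity, and the lack of symmetry costs only a bounded drift.

Several ingredients are borrowed. Passing to $\log u$ goes back to Moser
\cite{M}, and to Trudinger \cite{T} for equations in nondivergence form.
Lemma \ref{radius} is an integrated form of the dyadic ring lemma of \cite{CS}.
Covering the contact points by balls adapted to them appears in \cite{CS,SS}.
The deductions from the weak Harnack inequality follow the familiar lines of
\cite{CC,CS}, and we include them in full. What we believe to be new is the
direct comparison of level sets by cones of fixed height.

\subsection{Outline of the paper}

Section \ref{sec-visc} collects what we need about viscosity solutions.
Section \ref{sec-cones} studies the touching cones, and Section \ref{sec-decay}
deduces the weak Harnack inequality. Section \ref{sec-reg} contains the three
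regularity theorems.

\section{Viscosity solutions}\label{sec-visc}

\subsection{Definitions}

Fix $1<\sigma_0<\sigma<2$, $0<\lambda\le\Lambda$ and $b\ge0$. A constant is
\emph{universal} if it depends only on $n,\lambda,\Lambda,\sigma_0$ and $b$. The
letters $C,c$ denote positive universal constants. Let $\rB(\R^n)$ be the space
of bounded measurable functions and $\omega_n$ the area of the unit sphere. Put
\[
d\fm(y)=(2-\sigma)|y|^{-n-\sigma}dy,\qquad
\mu(u,x,y)=u(x+y)-u(x)-\nabla u(x)\cdot y .
\]
For every $r>0$,
\begin{equation}\label{moments}
\int_{B_r}|y|^2d\fm=\omega_n r^{2-\sigma},\qquad
\int_{B_r^c}|y|\,d\fm\le\frac{\omega_n r^{1-\sigma}}{\sigma_0-1},\qquad
\fm(B_r^c)\le\omega_n r^{-\sigma}.
\end{equation}
If $u\in\rB(\R^n)$ is $C^2$ near $x$, we write $\mu=\mu(u,x,y)$ and set
\[
\cM^-u(x)=\int_{\R^n}(\lambda\mu^+-\Lambda\mu^-)\,d\fm(y)-b|\nabla u(x)|,
\qquad \cM^+u=-\cM^-[-u].
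\]

\begin{definition}
An operator $\cJ$ is \emph{elliptic} if it commutes with translations and
\[
\cM^-[u-v](x)\le\cJ u(x)-\cJ v(x)\le\cM^+[u-v](x)
\]
for all $u,v\in\rB(\R^n)$ that are $C^2$ near $x$.
\end{definition}

\begin{definition}
Let $u\in\rB(\R^n)$ be lower semicontinuous in an open set $\Omega$. We write
$\cJ u\le C_0$ in $\Omega$ if the following holds. Whenever a $C^2$ function
$\varphi$ touches $u$ from below at $x$ in a closed ball
$\overline B_s(x)\subset\Omega$, the \emph{test function} equal to $\varphi$ in
$B_s(x)$ and to $u$ elsewhere satisfies $\cJ(\cdot)(x)\le C_0$. The reverse
inequality is defined symmetrically. For $C_0\ge0$, the class $S(C_0,\Omega)$
consists of all $u\in\rB(\R^n)\cap C(\Omega)$ with $\cM^-u\le C_0$ and
$\cM^+u\ge-C_0$ in $\Omega$.
\end{definition}

Requiring strict contact gives the same notion, since $\varphi$ may be perturbed
by a small multiple of $|\cdot-x|^2$.

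\subsection{Maximal operators}

For $t\ge1/2$, the bracket in the definition of $\cL^t$ differs from
$\mu(u,x,y)$ by at most $|\nabla u(x)|\,|y|\,\chi_{B_{1/2}^c}(y)$. So
\eqref{moments} gives
\[
\cM^-\le\cM^-_{\fL_0}\le\cM^+_{\fL_0}\le\cM^+
\qquad\text{for}\quad b=\frac{2\Lambda\omega_n}{\sigma_0-1}.
\]
This remains true if the extremum in $t$ is taken under the integral sign, as in
the explicit formulas of \cite{KL}. It therefore suffices to work with $\cM^\pm$.
In particular, the operators $\mathcal I^\pm$ of \cite{KL}, whose kernels do not
depend on $x$, are elliptic in our sense. Enlarging the class by a drift in this
way is also the approach of \cite{Ch}.

Two properties follow at once from the definitions. Both hold for $\cM^+$ too.

$\bullet$ \emph{Scaling.} If $\cM^-u\le C_0$ and $0<r\le1$, then
$\cM^-[u(x_0+r\,\cdot)]\le r^\sigma C_0$ in the rescaled domain. The drift term
causes no loss because $r\ge r^\sigma$.

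$\bullet$ \emph{Truncation.} If $w\in\rB(\R^n)$ vanishes in $\Omega$, then
replacing $u$ by $u+w$ changes the value of $\cM^-$ on a test function at
$x\in\Omega$ by at most $\Lambda\int|w(x+y)|\,d\fm(y)$.

\begin{lemma}\label{contact}
Let $\cM^-u\le C_0$ in $\Omega$, and let $\varphi$ be $C^2$ near $x\in\Omega$
and touch $u$ from below at $x$. If $G,H\ge0$ are measurable and
\[
u(x+y)-u(x)-\nabla\varphi(x)\cdot y\ge G(y)-H(y)\qquad\text{for all }y,
\]
then $\lambda\int G\,d\fm\le\Lambda\int H\,d\fm+b|\nabla\varphi(x)|+C_0$.
\end{lemma}

\begin{proof}
We may assume $\int H\,d\fm<\infty$. If $\tau\ge G-H$, then
$\lambda\tau^+-\Lambda\tau^-\ge\lambda G-\Lambda H$. The test function of radius
$s$ therefore gives
\[
\int_{B_s^c}(\lambda G-\Lambda H)\,d\fm-O(s^{2-\sigma})
\le b|\nabla\varphi(x)|+C_0 .
\]
Let $s\to0$.
\end{proof}

\subsection{Differences of solutions}

The next lemma is needed only for Theorem \ref{gradient}. It is well known
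\cite{CS,Ch}, and we prove it by the usual doubling of variables (compare
\cite{BI}).

\begin{lemma}\label{difference}
Let $\cJ$ be elliptic and $u,v\in\rB(\R^n)\cap C(\Omega)$. If $\cJ u\ge0$ and
$\cJ v\le0$ in $\Omega$, then $\cM^+[u-v]\ge0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\varphi$ touch $u-v$ strictly from above at $x_0$ in
$\overline B_{2r}(x_0)\subset\Omega$. Let $(x_j,z_j)$ maximize
\[
u(x)-v(z)-\varphi(x)-j|x-z|^2\qquad\text{over }x,z\in\overline B_{2r}(x_0).
\]
Then $x_j,z_j\to x_0$, and we take $j$ so large that both lie in $B_r(x_0)$. Up
to additive constants, $\varphi+j|\cdot-z_j|^2$ touches $u$ from above at $x_j$,
and $-j|x_j-\cdot|^2$ touches $v$ from below at $z_j$. Let $u_s,v_s$ be the
corresponding test functions of radius $s<r$, and put
$W(y)=u_s(x_j+y)-v_s(z_j+y)$. Ellipticity gives
$\cM^+W(0)\ge\cJ u_s(x_j)-\cJ v_s(z_j)\ge0$. Also
$\nabla W(0)=\nabla\varphi(x_j)$, and
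\[
\mu(W,0,y)\le\mu(\varphi,x_j,y)+2j|y|^2\chi_{B_s}(y)\qquad\text{for }|y|<r .
\]
This is a computation for $|y|<s$, and follows from maximality for
$s\le|y|<r$. Write $F(\tau)=\Lambda\tau^+-\lambda\tau^-$ and let $s\to0$. We get
\begin{align*}
0\le{}&\int_{B_r}F\bigl(\mu(\varphi,x_j,y)\bigr)\,d\fm+b|\nabla\varphi(x_j)|\\
&+\int_{B_r^c}F\bigl(u(x_j+y)-v(z_j+y)-u(x_j)+v(z_j)
-\nabla\varphi(x_j)\cdot y\bigr)\,d\fm .
\end{align*}
Now let $j\to\infty$. The first integral converges by dominated convergence. The
second converges because $F$ is Lipschitz, $u$ and $v$ are bounded, and
translations are continuous in $L^1_{\rm loc}$. The limit says that
$\cM^+\ge0$ at $x_0$ for the test function of radius $r$. The test function of
radius $2r$ is at least as large and agrees with it near $x_0$, so it satisfies
the same inequality.
\end{proof}

\section{Touching the logarithm by cones}\label{sec-cones}

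\subsection{Key lemma for one cone}

Throughout this section we assume that $u\in\rB(\R^n)$ satisfies
\begin{equation}\label{standing}
u\ge1\ \text{ in }\R^n,\qquad \inf_{B_1}u\le2,\qquad \cM^-u\le1\ \text{ in }B_6 .
\end{equation}
We put $v=\log u\ge0$ and fix a level $\ell\ge4$. A \emph{vertex} is a point
$p\in B_2$ with $v(p)>\ell$. Its \emph{slope} is
\[
a=\sup_{z\ne p}\frac{\ell-v(z)}{|z-p|}.
\]
Some point of $B_1$ has $v<1$, so $a>(\ell-1)/3\ge\ell/4$. The quotient is
negative near $p$ and at most $\ell/4$ for $|z-p|\ge4$. It is upper
semicontinuous on $\overline B_4(p)\setminus\{p\}\subset B_6$. Hence the
supremum is attained at some $x\in B_6$, which we fix and call the \emph{contact
point}. Put
\[
\rho=|x-p|,\qquad \psi(z)=\ell-a|z-p|,\qquad g=v-\psi .
\]
Then
\begin{equation}\label{cone}
g\ge0\ \text{ in }\R^n,\qquad g(x)=0,\qquad 0<\rho<4,\qquad a\ge\ell/4\ge1 .
\end{equation}
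The only fact about cones that we use is that, for $\xi\ne0$ and all $y$,
\begin{equation}\label{norm}
0\le|\xi+y|-|\xi|-\frac{\xi\cdot y}{|\xi|}
\le\min\Bigl\{\frac{|y|^2}{2|\xi|},\,2|y|\Bigr\}.
\end{equation}
The quadratic bound is the inequality $2|\xi||\xi+y|\le|\xi|^2+|\xi+y|^2$.

\begin{lemma}\label{onecone}
There is a universal $A\ge1$ such that, for every vertex,
\[
2a\rho\le A\qquad\text{and}\qquad
\int_{\R^n}g(x+y)\,d\fm(y)\le A\,a\rho^{1-\sigma}.
\]
\end{lemma}

\begin{proof}
The function $\varphi=e^\psi$ touches $u$ from below at $x$, and
$\nabla\varphi(x)=u(x)\nabla\psi(x)$ has length $a\,u(x)$. With
$\tau=\tau(y)=v(x+y)-v(x)$ we have the identity
\[
\frac{u(x+y)-u(x)-\nabla\varphi(x)\cdot y}{u(x)}
=(e^\tau-1-\tau)+g(x+y)+\mu(\psi,x,y).
\]
The first two terms on the right are nonnegative. By \eqref{norm} and
\eqref{moments}, the third is nonpositive and its integral is at least
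$-Ca\rho^{1-\sigma}$. Lemma \ref{contact} and $u(x)\ge1$ give
\begin{equation}\label{master}
\int_{\R^n}\bigl[(e^\tau-1-\tau)+g(x+y)\bigr]\,d\fm(y)
\le C(a\rho^{1-\sigma}+a+1)\le Ca\rho^{1-\sigma},
\end{equation}
where we used $1\le a\le4a\rho^{1-\sigma}$. This proves the second claim.

On the sector $\Sigma=\{y\in B_{\rho/2}:\nabla\psi(x)\cdot y\ge a|y|/2\}$,
\eqref{cone} and \eqref{norm} give
\[
\tau\ge\psi(x+y)-\psi(x)\ge\frac{a|y|}2-\frac{a|y|^2}{2\rho}\ge\frac{a|y|}4 .
\]
So $e^\tau-1-\tau\ge a^2|y|^2/32$ on $\Sigma$. Since
$\int_\Sigma|y|^2d\fm\ge c\rho^{2-\sigma}$, \eqref{master} yields
$a^2\rho^{2-\sigma}\le Ca\rho^{1-\sigma}$, that is, $a\rho\le C$.
\end{proof}

\begin{lemma}\label{radius}
For each $\eta\in(0,1)$ there is $M\ge1$, depending only on $\eta$ and universal
constants, such that every vertex has a radius $r>0$ with
\begin{equation}\label{flat}
Mr\le\eta\rho\qquad\text{and}\qquad
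\int_{B_r(x)}g\,dz\le\frac{Ma}{\rho}\,r^{n+2}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\kappa\in(0,1)$ by $A\kappa^{\sigma_0-1}=\eta$, and let
$M=\eta/\kappa=A\kappa^{\sigma_0-2}$. The first inequality then means
$r\le\kappa\rho$. If the second failed for all such $r$, Fubini's theorem would
give
\begin{align*}
\int_{\R^n}g(x+y)\,d\fm(y)
&\ge(2-\sigma)\int_0^{\kappa\rho}r^{-n-1-\sigma}\int_{B_r(x)}g\,dz\,dr\\
&>\frac{Ma}{\rho}(\kappa\rho)^{2-\sigma}
=\kappa^{\sigma_0-\sigma}A\,a\rho^{1-\sigma}\ge A\,a\rho^{1-\sigma}.
\end{align*}
This contradicts Lemma \ref{onecone}.
\end{proof}

\subsection{Key lemma for two cones}

The following lemma takes the place of a bound on the Jacobian of the map from
contact points to vertices.

\begin{lemma}\label{twocones}
There is $N\ge1$, depending only on $n$, with the following property. Let $p,p'$
be vertices with contact points $x,x'$, and let $r$ satisfy \eqref{flat} for $p$
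with $\eta\le1/(8N)$. If $|x'-x|\le r/2$, then
\[
p'\in B_{5NMr}(p)\cup B_{5NMr}(x).
\]
\end{lemma}

\begin{proof}
The symbols $a,\rho,g$ refer to $p$, and $a'$ is the slope of $p'$. Put
$\xi=x'-p$, $\xi'=x'-p'$ and $\delta=|p-p'|=|\xi-\xi'|$. Then $\xi'\ne0$ and
$\rho/2\le|\xi|\le2\rho$. From $\ell-a'|\xi'|=v(x')\ge\ell-a|\xi|$ we get
$a'\le a|\xi|/|\xi'|$. Since $v$ lies above the second cone, \eqref{norm} gives
\begin{align*}
g(x'+y)&\ge a|\xi+y|-a'|\xi'+y|\\
&\ge a|\xi|\Bigl(\frac{|\xi+y|}{|\xi|}-\frac{|\xi'+y|}{|\xi'|}\Bigr)
\ge a|\xi|\Bigl(\zeta\cdot y-\frac{|y|^2}{2|\xi'|^2}\Bigr),
\end{align*}
where $\zeta=\xi/|\xi|^2-\xi'/|\xi'|^2$. Expanding the square shows that
$|\zeta|=\delta/(|\xi||\xi'|)$.

Integrate over the half ball $\{y\in B_{r/2}:\zeta\cdot y\ge0\}$. As $g\ge0$ and
$B_{r/2}(x')\subset B_r(x)$, \eqref{flat} gives
\[
|\zeta|\le Nr\Bigl(\frac M{|\xi|^2}+\frac1{|\xi'|^2}\Bigr)
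\]
for some $N\ge1$ depending only on $n$. Multiply by $|\xi||\xi'|$, and use
$|\xi'|\le|\xi|+\delta$ and $|\xi|\le|\xi'|+\delta$. The result is
\[
\delta\le N(M+1)r+\Bigl(\frac{NMr}{|\xi|}+\frac{Nr}{|\xi'|}\Bigr)\delta .
\]
Here $NMr/|\xi|\le2N\eta\le1/4$. If $|\xi'|\ge4Nr$, it follows that
$\delta\le4NMr$. Otherwise $|p'-x|<4Nr+r/2<5NMr$.
\end{proof}

\section{Decay of upper level sets}\label{sec-decay}

\subsection{Comparison of two levels}

We use Vitali's lemma in this form \cite[\S1.5]{EG}: a family of balls in $\R^n$
with bounded radii has a countable disjoint subfamily whose concentric fivefold
dilates cover the union of the family.

\begin{lemma}\label{levels}
There is a universal $\theta\in(0,1)$ such that, if $u$ satisfies
\eqref{standing} and $v=\log u$, then for all $\ell\ge4$ and $0<R\le2$,
\[
|\{v>\ell\}\cap B_R|\le\theta\,|\{v>\ell-A\}\cap B_{R+4A/\ell}| .
\]
\end{lemma}

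\begin{proof}
Call the two sets $E$ and $E'$, so that $E\subset E'$. Fix $\eta\le1/(8N)$,
depending only on $n$, with $4\eta^2\le|B_{1/10}|$. Then $M$ is universal. Each
$p\in E$ is a vertex. Take $r$ from Lemma \ref{radius} and let
$U_p=B_{r/10}(x)$.

For $z\in U_p$ we have $\rho/2\le|z-p|<2\rho$. By Lemma \ref{onecone} and
\eqref{cone},
\[
v(z)>\ell-2a\rho\ge\ell-A\qquad\text{and}\qquad |z|<R+2\rho\le R+4A/\ell .
\]
Thus $U_p\subset E'$. On $U_p\cap E$ we have $g\ge a\rho/2$, so \eqref{flat}
gives
\[
|U_p\cap E|\le2Mr^{n+2}/\rho^2\le2\eta^2r^n\le|U_p|/2 .
\]
Hence at least half of $U_p$ lies in $E'\setminus E$.

Apply Vitali's lemma to the balls $U_p$, and let $U_{p_j}=B_{r_j/10}(x_j)$ be the
disjoint subfamily. The contact point of any $p'\in E$ lies in some
$B_{r_j/2}(x_j)$. By Lemma \ref{twocones}, the balls of radius $5NMr_j$ centered
at $p_j$ and $x_j$ therefore cover $E$. So
\[
|E|\le C\sum_j|U_{p_j}|\le2C\,|E'\setminus E|=2C\,(|E'|-|E|),
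\]
and we take $\theta=2C/(2C+1)$.
\end{proof}

\subsection{The weak Harnack inequality}

\begin{thm}\label{weak}
There is a universal $\varepsilon\in(0,1]$ with the following property. If
$u\in\rB(\R^n)$ is nonnegative in $\R^n$ and $\cM^-u\le C_0$ in $B_6$, with
$C_0\ge0$, then
\[
|\{u>t\}\cap B_1|\le C\Bigl(\inf_{B_1}u+C_0\Bigr)^{\varepsilon}t^{-\varepsilon}
\qquad\text{for all }t>0 .
\]
\end{thm}

\begin{proof}
Let $L>\inf_{B_1}u+C_0$. Then $1+u/L$ satisfies \eqref{standing}, and we put
$v=\log(1+u/L)$. Given an integer $j\ge1$, apply Lemma \ref{levels} with
\[
\ell=5Aj-iA,\qquad R=1+i/j,\qquad i=0,\dots,j-1 .
\]
At each step $\ell\ge4Aj$, so that $4A/\ell\le1/j$. We obtain
$|\{v>5Aj\}\cap B_1|\le\theta^j|B_2|$. Consequently
$|\{v>\ell\}\cap B_1|\le Ce^{-\varepsilon\ell}$ for every real $\ell$, with
$\varepsilon=\min\{1,\log(1/\theta)/(5A)\}$. Take $\ell=\log(t/L)$ and let $L$
decrease to $\inf_{B_1}u+C_0$.
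\end{proof}

\section{Regularity}\label{sec-reg}

\subsection{H\"older estimates}

We begin with the H\"older estimate, since its local form gives both of the other
theorems.

\begin{lemma}\label{oscillation}
There is a universal $\alpha\in(0,1/2]$ such that, if $u\in S(\alpha,B_8)$ and
$\osc_{\R^n}u\le1$, then $\osc_{B_s}u\le s^\alpha$ for all $s>0$.
\end{lemma}

\begin{proof}
We claim that, for small $\alpha$ and any $u\in S(\alpha,B_8)$,
\begin{equation}\label{step}
\osc_{B_R}u\le R^\alpha\ \text{ for all }R\ge8
\qquad\Longrightarrow\qquad\osc_{B_1}u\le1 .
\end{equation}
Suppose that the conclusion fails. After adding a constant, $\inf_{B_8}u=0$ and
$m=\sup_{B_8}u\in(1,8^\alpha]$. Replacing $u$ by $m-u$ if necessary, we have
$u>1/2$ on at least half of $B_1$. The function $u^-$ vanishes in $B_8$. Outside
$B_8$ we have $u(z)\ge m-|z|^\alpha$, so $u^-(z)\le|z|^\alpha-1$. By truncation,
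\[
\cM^-u^+\le\alpha+C\int_{|z|>1}\frac{|z|^\alpha-1}{|z|^{n+1}}\,dz\le C\alpha
\qquad\text{in }B_6 .
\]
Theorem \ref{weak} with $t=1/2$ gives $\inf_{B_1}u\ge c-C\alpha$. Thus
$\osc_{B_1}u\le8^\alpha-c+C\alpha\le1$ for small $\alpha$, a contradiction.

The bound in the lemma holds for $s\ge1$. If it holds for all $s\ge8^{-j}$, then
\eqref{step} applies to $s^{-\alpha}u(s\,\cdot)$ for each
$s\in[8^{-j-1},8^{-j}]$. So it holds for all $s\ge8^{-j-1}$.
\end{proof}

\begin{thm}\label{holder}
Let $0<r\le1$ and $u\in S(C_0,B_{2r}(x_0))$. Put
\[
T=\sup_{B_{2r}(x_0)}|u|+r^\sigma C_0
+r^\sigma\int_{|y|\ge2r}|u(x_0+y)|\,d\fm(y).
\]
Then
\begin{equation}\label{local}
|u(x)-u(x_0)|\le C\,T\Bigl(\frac{|x-x_0|}{r}\Bigr)^\alpha
\qquad\text{for }x\in B_{2r}(x_0).
\end{equation}
In particular, every $u\in S(C_0,B_1)$ satisfies
\[
\|u\|_{C^\alpha(B_{1/2})}\le C\bigl(\|u\|_{L^\infty(\R^n)}+C_0\bigr).
\]
\end{thm}

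\begin{proof}
Assume $T>0$ and let $w=u\chi_{B_{2r}(x_0)}$. For $x\in B_r(x_0)$ and
$z\notin B_{2r}(x_0)$ we have $|z-x|\ge|z-x_0|/2$. So truncation gives
$w\in S(Cr^{-\sigma}T,B_r(x_0))$. Lemma \ref{oscillation} applies to
$x\mapsto w(x_0+rx/8)/(C'T)$ for a large universal $C'$, and yields
\eqref{local}. For the last statement take $r=1/4$ and any $x_0\in B_{1/2}$, and
bound $T$ by \eqref{moments}.
\end{proof}

\subsection{Harnack inequality}

\begin{thm}\label{harnack}
If $u\in S(C_0,B_2)$ is nonnegative in $\R^n$, then
\[
\sup_{B_{1/2}}u\le C\Bigl(\inf_{B_{1/2}}u+C_0\Bigr).
\]
\end{thm}

\begin{proof}
It suffices to prove this for $u\in S(C_0,B_6)$. Indeed, scaling by $1/4$ then
gives $u(x')\le C(u(x)+C_0)$ for $x\in B_{1/2}$ and $|x'-x|<1/8$, and eight such
steps join any two points of $B_{1/2}$. Dividing by any number greater than
$\inf_{B_{1/2}}u+C_0$, we may assume $u\in S(1,B_6)$ and $\inf_{B_{1/2}}u<1$. We
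must show that $u\le C$ in $B_{1/2}$.

We first bound the tail of $u$, as in \cite{CS}. Let $\phi(x)=2\min\{|x|^2,1\}$.
The infimum $c_1$ of $u+\phi$ over $\R^n$ is less than $3/2$, so it is attained
at some $x_1\in B_1$. Apply Lemma \ref{contact} at $x_1$ with
\[
\varphi=c_1-\phi,\qquad G(y)=(u+\phi)(x_1+y)-c_1,\qquad
H(y)=\min\{2|y|^2,8|y|\}.
\]
This is allowed because $\mu(\phi,x_1,y)\le H(y)$, and it gives
$\int G\,d\fm\le C$. Since $u(z)\le G(z-x_1)+2$ and $|z-x_1|\le1+|z|$,
\begin{equation}\label{tail}
(2-\sigma)\int_{\R^n}\frac{u(z)}{(1+|z|)^{n+\sigma}}\,dz\le C .
\end{equation}

Let $\beta=n/\varepsilon\ge n$, and let $x_0$ maximize $(1-|x|)^\beta u(x)$ over
$\overline B_1$. Put $d=1-|x_0|$ and $m=u(x_0)$. It is enough to show
$d^\beta m\le C$, so assume $d^\beta m\ge1$. Then $d>0$ and $m\ge d^{-n}\ge1$.

We use \eqref{local} with $r=d/4$. By maximality, $u\le2^\beta m$ in
$B_{2r}(x_0)$. For $|y|\ge2r$ we have $1+|x_0+y|\le5|y|/d$, so by \eqref{tail}
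the last term of $T$ is at most $Cd^{-n}$. Hence $T\le Cm$, and \eqref{local}
shows that $u>m/2$ in a ball $B_{cd}(x_0)\subset B_1$. Theorem \ref{weak} now
gives $d^n\le Cm^{-\varepsilon}$, that is, $d^\beta m\le C$.
\end{proof}

\subsection{$C^{1,\alpha}$-estimates}

As usual, we apply the H\"older estimate to the increments $u(\cdot+h)-u$. We do
so on balls of radius $|h|^{1/\sigma}$. At this scale the distant values of $u$
contribute only $O(|h|)$, so no regularity of the kernels is needed.

\begin{thm}\label{gradient}
There is a universal $\gamma>0$ with the following property. If $\cJ$ is
elliptic and $u\in\rB(\R^n)$ is a viscosity solution of $\cJ u=0$ in $B_1$, then
\[
\|u\|_{C^{1,\gamma}(B_{1/2})}\le C\,\|u\|_{L^\infty(\R^n)} .
\]
\end{thm}

\begin{proof}
By Lemma \ref{difference}, $w_h=u(\cdot+h)-u$ belongs to $S(0,B_{1-|h|})$. We
use nothing else about $\cJ$, so we may divide $u$ by a constant and assume
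$|u|\le1$. Fix a universal integer $J\ge1$ with
\[
\nu:=\frac2{2J+1}\le\alpha\Bigl(1-\frac1{\sigma_0}\Bigr).
\]
Put $d=1/(4J+4)$, $R_i=1-2id$ and $h_0=d^2/4$, so that $R_{J+1}=1/2$. For
$0\le i\le J$ consider the statement
\begin{equation}\label{induction}
|u(x)-u(x')|\le C|x-x'|^{i\nu}\qquad\text{for }x,x'\in B_{R_i}.
\end{equation}
It is trivial for $i=0$. Assume it for some $i\le J$.

Let $x_0\in B_{R_{i+1}}$, $0<|h|\le h_0$ and $r=|h|^{1/\sigma}$, so that
$|h|\le r\le d/2$. We have $|w_h|\le C|h|^{i\nu}$ in $B_d(x_0)$ and $|w_h|\le2$
everywhere. By \eqref{moments}, the quantity $T$ for $w_h$ is at most
$C|h|^{i\nu}+Cr^\sigma d^{-\sigma}$. This is at most $C|h|^{i\nu}$, because
$r^\sigma=|h|$ and $i\nu<1$. Since $(|h|/r)^\alpha\le|h|^\nu$, \eqref{local}
gives
\begin{equation}\label{second}
|w_h(x)-w_h(x_0)|\le C|h|^{(i+1)\nu}\qquad\text{for }|x-x_0|\le|h| .
\end{equation}
For a unit vector $e$ put $Q_t=w_{te}/t$. Taking $h=te$ and $x=x_0+te$ in
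\eqref{second}, we find
\begin{equation}\label{dyadic}
|Q_{2t}-Q_t|\le Ct^{(i+1)\nu-1}\qquad\text{in }B_{R_{i+1}},\quad 0<t\le h_0 .
\end{equation}

If $i<J$, the exponent is at most $-\nu/2$. Sum \eqref{dyadic} over
$t,2t,4t,\dots$ until the step first exceeds $h_0$, where $|Q|\le2/h_0$. This
gives $|Q_t|\le Ct^{(i+1)\nu-1}$ for $t\le h_0$. As $u$ is bounded,
\eqref{induction} follows for $i+1$.

If $i=J$, the exponent is $\gamma=\nu/2$. Summing over $t/2,t/4,\dots$ shows that
$Q_{2^{-k}t}$ converges uniformly in $B_{1/2}$. The limit is continuous and is
the distributional derivative $\partial_eu$. Thus $u\in C^1(B_{1/2})$, and
$|\partial_eu-Q_t|\le Ct^\gamma$ there for $t\le h_0$. The choice $t=h_0$ bounds
$\nabla u$. For $x,x_0\in B_{1/2}$ with $0<t=|x-x_0|\le h_0$, \eqref{second}
gives
\[
|\partial_eu(x)-\partial_eu(x_0)|\le Ct^\gamma+|Q_t(x)-Q_t(x_0)|\le Ct^\gamma .
\]
For larger $|x-x_0|$ the bound on $\nabla u$ suffices.
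\end{proof}

\end{document}
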